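\documentclass[pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Time-optimal Mach-Zehnder interferometer via a globally driven array of trapped ions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a Heisenberg-limited Mach-Zehnder interferometer can be
run on a chain of $N$ ions with $1/r^{\alpha}$ Ising interactions when all
operations are global. For $\alpha\ge3$ we construct a beam splitter that
produces the NOON state, and hence the sensitivity $1/N$, in time
$N^{1+\epsilon}$ for any $\epsilon>0$. For $1<\alpha<3$ we obtain a
sensitivity $O(1/N)$ in time $N^{\alpha-2+\epsilon}$ if $\alpha>2$ and
$N^{\epsilon}$ if $\alpha\le2$. These exponents cannot be lowered even with
individual addressing, and they improve on those of the fastest known global
schemes by $\min(1,\alpha-1)$. The speedup comes from letting the chain
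organize itself, coherently and at random positions, into a hierarchy of
registers.
\end{abstract}

\maketitle

Interference turns a phase into a population, and it underlies the most precise
measurements of frequencies and fields. In a Mach-Zehnder (MZ) interferometer, a
first beam splitter (BS1) opens two paths, a phase $\phi$ builds up between
them, and a second beam splitter (BS2) closes them. With $N$ independent
particles the phase is resolved to $1/\sqrt N$. The NOON state
$(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$ resolves it to the Heisenberg limit
$1/N$~\cite{Bollinger}, as has been shown with a few trapped
ions~\cite{Leibfried}.

To avoid addressing the ions one by one, Hu, Feng and Lee~\cite{HFL} proposed
beam splitters made of global adiabatic sweeps of an Ising chain with $1/r^3$
interactions. They simulated short chains and gave no bound on the sweeping time
at large $N$. It is now known that, for interactions $1/r^\alpha$, a sensitivity
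$O(1/N)$ needs a preparation time of at least
$N^{z-o(1)}$~\cite{TranLR,Chu,Quispe}, where
\begin{equation}
z=\begin{cases}0,&1<\alpha\le2,\\ \alpha-2,&2<\alpha<3,\\ 1,&\alpha\ge3.\end{cases}
\label{z}
\end{equation}
Tran \emph{et al.}~\cite{TranGHZ} attained this exponent with control of
individual spins. The fastest global schemes known to us protect the collective
spin by an energy gap. According to spin-wave theory and numerics, they take a
time of order $N^{\min(2,\alpha-1)}\log N$~\cite{Koyluoglu,Zhang}, and
Ref.~\cite{Koyluoglu} asks whether such times can be brought down to the
Lieb-Robinson limit. Global control is also known to be universal in various
chains~\cite{Lloyd,Raussendorf,Vollbrecht,HYHu,Werner}, but those constructions
do not give sublinear times.

In this article we prove that global operations attain the exponent (\ref{z})
for every $\alpha>1$. We first build pulses that flip an ion only when its local
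field lies in a chosen window. For $\alpha\ge3$ they lead directly to the NOON
state. For $\alpha<3$ the difficulty is that the protocol of Ref.~\cite{TranGHZ}
needs blocks and control spins at prescribed places, whereas global pulses treat
all bulk ions alike. We therefore create registers at random places, let them
elect leaders on increasing length scales, and merge them in the manner of
Ref.~\cite{TranGHZ}. Every step is unitary, so BS2 erases the randomness.
Frequency-selective global pulses go back to Ref.~\cite{Lloyd}, random markers
in a translation-invariant chain to Ref.~\cite{Vollbrecht}, and leader election
by coin tossing to classical distributed computing~\cite{Itai}.

We consider ions at the sites $i=1,\dots,N$, with Pauli operators
$\boldsymbol\sigma_i=(X_i,Y_i,Z_i)$ and Hamiltonian
\begin{equation}
H(t)=-J(t)\sum_{i<j}J_{ij}Z_iZ_j-\mathbf B(t)\cdot\sum_i\boldsymbol\sigma_i ,
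\label{H}
\end{equation}
where $J_{ij}=|i-j|^{-\alpha}$, $|J|\le1$ and $|\mathbf B|\le1$. The model of
Ref.~\cite{HFL} has $\alpha=3$, $J\ge0$ and $\mathbf B$ along $x$. We also use
the freedom to reverse $J$ and to orient $\mathbf B$. Let $n_i=(1-Z_i)/2$ and
$\hat n=\sum_in_i$. The ions start in $|0\cdots0\rangle$, and the free evolution
is $e^{-i\phi\hat n}$. BS2 is BS1 run backwards with opposite signs, which is
its exact inverse. We measure the probability $P(\phi)$ that all ions return to
$|0\rangle$, with sensitivity $\Delta\phi=\sqrt{P(1-P)}/|\partial_\phi P|$. For
any fixed $\epsilon>0$ and all sufficiently large $N$, we show the following.

(I) If $\alpha\ge3$, then for any fixed $\kappa>0$ a BS1 of duration at most
$N^{1+\epsilon}$ produces the NOON state with error at most $N^{-\kappa}$. It
gives $\Delta\phi=[1+O(N^{-\kappa})]/N$ at $\phi=\pi/2N$.

(II) If $1<\alpha<3$, a BS1 of duration at most $N^{z+\epsilon}$ gives
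$\Delta\phi\le C/N$ for $1/2N\le\phi\le1/N$, where $C$ depends only on $\alpha$
and $\epsilon$.

Below, a constant is a quantity independent of $N$. A cost $xN^{o(1)}$ means
that, for all fixed $\kappa,\delta>0$ and large $N$, error $N^{-\kappa}$ is
achieved at cost at most $xN^\delta$. Errors of consecutive operations add, and
our sequences consist of polynomially many operations nested to a fixed depth.
It therefore suffices to analyze the ideal operations.

To construct the pulses, put $S_j=\sum_{r=1}^jr^{-\alpha}$, $\zeta=S_\infty$ and
$H_0=\frac14\sum_{i<j}J_{ij}Z_iZ_j+\zeta\hat n$. For either sign of $t$,
$e^{-itH_0}$ takes time $|t|/4+O(1)$. Exciting ion $i$ raises $H_0$ by
\begin{equation}
u_i=\zeta-\frac{h_i}2=v_i+\sum_{j\ne i}J_{ij}n_j\in[0,2\zeta],
\end{equation}
where $h_i=\sum_{j\ne i}J_{ij}Z_j$. The term $v_i=\zeta-(S_{i-1}+S_{N-i})/2$ is
due to the ends of the chain. For a fixed real, smooth, compactly supported
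function $f$ and a fixed angle $\theta$, we claim that the \emph{filtered pulse}
\begin{equation}
e^{-i\theta G_f},\qquad G_f=\sum_if(u_i)X_i ,
\label{G}
\end{equation}
takes time $N^{o(1)}$. Global rotations about $z$ then replace $X$ by any
transverse component.

We use the commutator bound of Childs \emph{et al.}~\cite{Childs}. For Hermitian
$A_1,\dots,A_M$, the Suzuki formula of even order $p$ with $r$ steps consists of
$O(rM)$ factors $e^{-isA_\nu}$ with $s=O(|t|/r)$. It approximates
$e^{-it\sum_\nu A_\nu}$ with error $O(\mathcal C_p|t|^{p+1}/r^p)$, where
\begin{equation}
\mathcal C_p=\sum_{\nu_0,\dots,\nu_p}
\big\|[A_{\nu_p},\cdots[A_{\nu_1},A_{\nu_0}]\cdots]\big\|
\end{equation}
and the implied constants depend only on $p$. If $\mathcal C_p=O(Ng^{p+1})$ for
every fixed $p$, then by taking $p$ large we need only
\begin{equation}
r=(1+g|t|)^2N^{o(1)}
\label{steps}
\end{equation}
steps.

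Expand $f(u)=\sum_\nu c_\nu e^{i\tau_\nu u}$ in a Fourier series on an interval
that contains its support and $[0,2\zeta]$. With $\sigma^+=|1\rangle\langle0|$,
we have $G_f=\sum_\nu A_\nu$, where
\begin{align}
A_\nu&=\sum_ic_\nu e^{i\tau_\nu u_i}\sigma_i^++\mathrm{H.c.}\nonumber\\
&=e^{i\tau_\nu H_0}\Big(\sum_ic_\nu\sigma_i^++\mathrm{H.c.}\Big)e^{-i\tau_\nu H_0}.
\end{align}
Thus $e^{-isA_\nu}$ is a global rotation between two Ising evolutions. The
$c_\nu$ decay faster than any power, so we may keep only the terms with
$|\tau_\nu|\le N^\delta$. It remains to show that $\mathcal C_p=O(N)$.

For an operator decomposed as $A=\sum_SA_S$, with $A_S$ supported on the set
$S$, define $\|A\|_q=\max_j\sum_{S\ni j}|S|^q\|A_S\|$. Only overlapping terms
fail to commute, and for these $|S\cup S'|\le|S||S'|$. Hence
\begin{equation}
\|[A,A']\|_q\le4\|A\|_{q+1}\|A'\|_{q+1},\quad \|A\|\le N\|A\|_0 .
\label{norm}
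\end{equation}
Choose a radius $\varrho=O[(1+|\tau|)^{1/(\alpha-1)}]$ such that
$|\tau|\sum_{|j-i|>\varrho}J_{ij}\le1$. In the product
\begin{equation}
e^{i\tau u_i}=e^{i\tau v_i}\prod_{j\ne i}\big[1+(e^{i\tau J_{ij}}-1)n_j\big],
\end{equation}
expand only the factors with $|j-i|>\varrho$. The term that selects a set $S$ of
distant ions has norm at most $\prod_{j\in S}|\tau|J_{ij}$. Together with ion
$i$, its support has size at most $(2\varrho+1)e^{|S|}$. Summing over $S$ and
$i$ gives
\begin{equation}
\Big\|\sum_ie^{i\tau u_i}\sigma^+_i\Big\|_q\le(2\varrho+1)^q(2\varrho+1+e^q)\exp(e^q).
\end{equation}
This is polynomial in $\tau$, so $\sum_\nu\|A_\nu\|_q=O(1)$ for every $q$.
Equation (\ref{norm}) now gives $\mathcal C_p=O(N)$, which proves the claim.

A simpler variant will also be needed. Suppose that we can rotate a set of at
most $N$ qubits together and evolve them under $\sum_ag_an_a$, where the $g_a$
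are conserved and $0\le g_a\le D\gamma$ with $D\ge1$. Use a Fourier series of
period $O(D)$. It has $O(DN^\delta)$ relevant terms and
$\sum_\nu|c_\nu|=O(1)$. All $A_\nu$ are now sums of single-qubit terms, so again
$\mathcal C_p=O(N)$. We obtain
\begin{equation}
\exp\Big[-\frac{i\pi}2\sum_af(g_a/\gamma)X_a\Big]
\label{test}
\end{equation}
from $DN^{o(1)}$ evolutions, each for a time at most $N^{o(1)}/\gamma$. We call
this a \emph{threshold test}. It flips a qubit with certainty where $f=1$ and
leaves it alone where $f=0$.

We can now construct BS1 for $\alpha\ge3$. Let $s_i=Z_{i-1}+Z_{i+1}$, with a
missing neighbor omitted at the ends. Then
$|h_i-s_i|\le2\sum_{r\ge2}r^{-3}<0.41$. Choosing $f$ constant within $0.45$ of
each integer value of $h$, we can make $f(u_i)$ any function of $s_i$, exactly.
Since $s_i=0,\pm2$ in the bulk and $s_i=\pm1$ at the ends, filtered pulses and
global rotations generate the evolution under each of
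\begin{equation}
\begin{gathered}
Q=\sum_{j=2}^{N-1}Z_{j-1}X_jZ_{j+1},\\
E_1=Y_1+Y_N,\qquad E_2=X_1Y_2+Y_{N-1}X_N .
\end{gathered}
\end{equation}
As in nearest-neighbor schemes~\cite{Raussendorf,Kay}, we transport an operator
from one end to the other. Define the anticommuting strings
$\tilde Y_j=X_1\cdots X_{j-1}Y_j$ and $\tilde Z_j=X_1\cdots X_{j-1}Z_j$. The
$j$th term of $Q$ is $i\tilde Y_{j-1}\tilde Z_{j+1}$. Conjugation by
$e^{-i\pi Q/4}$ therefore sends $\tilde Y_{j-1}$ to $\pm\tilde Z_{j+1}$, and
conjugation by $e^{-i\pi\sum_iX_i/4}$ sends this to $\pm\tilde Y_{j+1}$.

Take $j\in\{1,2\}$ with the parity of $N$, and let
$W=(e^{-i\pi\sum_iX_i/4}e^{-i\pi Q/4})^{(N-j)/2}$. The operator $E_j$ is
$\tilde Y_j$ plus its mirror image, and $W$ commutes with reflection. For the
appropriate sign,
\begin{align}
U&=We^{\pm i\pi E_j/8}W^\dagger\nonumber\\
&=e^{-i\pi(X_1\cdots X_{N-1}Y_N+Y_1X_2\cdots X_N)/8}.
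\label{U}
\end{align}
Both strings act as the Pauli matrix $Y$ on the span of $|0\cdots0\rangle$ and
$|1\cdots1\rangle$. Hence $U|0\cdots0\rangle$ is the NOON state. The sequence
contains $O(N)$ filtered pulses and takes time $N^{1+o(1)}$.

For $1<\alpha<3$, BS1 has two parts. The first creates small registers at random
positions, in time $N^{o(1)}$. We identify a configuration with its set of
excited ions. For a finite set $A$ of integers, let
\begin{equation}
u_A(y)=\sum_{x\in A\setminus\{y\}}|x-y|^{-\alpha}.
\end{equation}
The \emph{hull} of $A$ is the smallest interval containing it, and its
\emph{span} is the number of sites in the hull. A \emph{rod} is a set equal to
its hull. We will fix integers $k<m_0<m_1$ below, and then choose a small
$\eta>0$. Put $R=\eta^{-1/\alpha}$. Call a configuration \emph{dilute} if it
consists of islands of span at most $m_1+1$ that are more than $R/2$ apart, each
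within distance $m_1+1$ of a site with $v_i<\eta$.

Let $\mathcal V$ be the set of all values of at least $1/4$ taken by $u_A(y)$
for sets of span at most $m_1+1$, or by $(\zeta-S_j)/2$ for $j\ge0$. This set is
finite. Fix $\delta_0\in(0,1/4)$ below its smallest spacing. For small $\eta$
and large $N$, every ion $y$ with $u_y\ge1/2$ in a dilute configuration is of
one of two types.

(a) It is within $R/4$ of a unique island $A$, and $u_y=u_A(y)+\xi_y$ with
$0\le\xi_y<\delta_0/2$.

(b) It is near an end of the chain, and $u_y=(\zeta-S_j)/2+\xi_y$ for some $j$,
with $0\le\xi_y<\eta/2$.

Indeed, the condition $v_i<\eta$ keeps the islands at a distance at least
$R_0\propto\eta^{-1/(\alpha-1)}\gg R$ from the ends. The islands farther than
$R/4$ from $y$ contribute $O(R^{-\alpha})=O(\eta)$ to $u_y$, and $v_y=O(\eta)$
within $R/4$ of an island. This gives (a). Any other ion with $u_y\ge1/2$ has
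$v_y\ge1/2-O(\eta)$, so it lies within a bounded distance of an end. There the
islands contribute only $O(R_0^{-\alpha}+R_0^{1-\alpha}/R)=o(\eta)$, which gives
(b). In both cases the first term of $u_y$ belongs to $\mathcal V$.

We begin with $k+1$ filtered pulses of a small constant angle $\theta$. The
function $f_0$ is positive on $(-\eta,\eta)$. For $j=1,\dots,k$, the function
$f_j$ is positive on $(S_j+\eta/2,S_j+\eta)$. Each vanishes elsewhere. We show
by induction that, during and after pulse $j$, the islands are more than $R$
apart, all excited ions have $v_i<\eta$, and each island has span at most $j$ or
is a rod of length $j+1$.

Pulse 0 creates only isolated excitations with these properties. Pulse $j\ge1$
cannot flip an ion of type (b), because its window is shifted by $\eta/2$. It
flips an ion of type (a) only if $u_A(y)=S_j$ and $\xi_y<\eta$. The last
condition preserves the separation and the bound on $v_i$. A flip inside the
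hull does not increase the span. Outside the hull of a set of span at most $j$,
the value $S_j$ occurs only next to a rod of length $j$, which then grows by
one. Inside a rod of length $j+1$, the values are $S_a+S_{j-a}$, and these
exceed $S_j$ except at its two end ions. Outside it, they are $S_{j+1}$ or at
most $S_{j+2}-1<S_j$. Such a rod can therefore only shrink back, which completes
the induction. We call the final islands of span at most $k$ \emph{debris}.

The rods of length $k+1$ have positive density. Consider the pattern formed by
such a rod and one distant excitation, whose field on every site of the rod lies
in $[0.6\eta,0.9\eta]$. This pattern exists for small $\eta$. Let $\Pi$ be the
sum, over its placements in the middle half of the chain, of the product of the
$n_i$ on the pattern. Exciting a pattern takes at least $k+2$ flips. All
sequences of exactly $k+2$ flips contribute with the same phase, since
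$f_j\ge0$. One of them creates the distant excitation and an end of the rod in
pulse 0, and then adds one ion per pulse. Its weight is bounded below by a
constant. Consequently,
\begin{equation}
\langle\Pi\rangle\ge cN\theta^{2k+4}-C'N\theta^{2k+5}
\label{density}
\end{equation}
with constants $c,C'>0$. To justify the remainder, expand the $k+1$ conjugations
of $\Pi$ one after another by Taylor's theorem, up to total order $2k+4$. The
remainders are unitary conjugates of nested commutators of the $G_{f_j}$ with
$\Pi$, which are $O(N)$ by Eq.~(\ref{norm}). For small fixed $\theta$, the mean
number of rods is thus proportional to $N$.

From now on we use \emph{flat} pulses. A flat pulse at a frequency
$\omega\in\mathcal V$ has $f=1$ on $[\omega,\omega+\delta_0/2]$ and $f=0$
outside $(\omega-\delta_0/2,\omega+\delta_0)$. All our frequencies exceed
$\max(1,\zeta/2)$. By (a) and (b), the pulse then drives exactly the ions with
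$u_A(y)=\omega$, with unit matrix element. The islands therefore evolve
independently. Up to translation and reflection, define
\begin{equation}
M_m=\{1,3,4,\dots,m\},\qquad M'_m=M_m\cup\{0\},
\end{equation}
and the frequencies
\begin{equation}
\omega_m=S_{m-2}+m^{-\alpha},\qquad\lambda_m=S_m-2^{-\alpha}.
\end{equation}
Both sequences increase strictly, and
\begin{equation}
S_{m-2}<\omega_m<S_{m-1},\quad \omega_{m+1}>\omega_m+(m+1)^{-\alpha}.
\label{interlace}
\end{equation}

\begin{table}[t]
\caption{The values $u_A(y)$ for $m\ge k+1$. Here $o(1)$ vanishes as
$k\to\infty$, and ``larger'' is relative to the middle column. For
$4\le y\le m-2$, the longer side of $y$ contributes $\zeta-o(1)$ and the shorter
side at least $1+3^{-\alpha}$. All other entries are direct sums.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
$y$ & $A=M_m$ & $A=M_m'$\\ \hline
$\le-2$ & $<\zeta-1$ & $<\zeta-1$\\
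$-1$ & $<\zeta-1$ & $S_{m+1}-3^{-\alpha}$\\
$0$ & $\lambda_m$ & $\lambda_m$\\
$1$ & $<\zeta-1$ & $S_{m-1}$\\
$2$ & $1+S_{m-2}$ & larger\\
$3$ & $2^{-\alpha}+S_{m-3}$ & larger\\
$4,\dots,m-2$ & $\ge\zeta+1+3^{-\alpha}-o(1)$ & larger\\
$m-1$ & $1+\omega_{m-2}$ & larger\\
$m$ & $\omega_{m-1}$ & $\omega_{m-1}+m^{-\alpha}$\\
$m+1$ & $\omega_m$ & $\omega_m+(m+1)^{-\alpha}$\\
$\ge m+2$ & $<\zeta-1$ & $<\zeta-1$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists the flip energies of these islands. We fix $k$ large,
depending only on $\alpha$. The table and Eq.~(\ref{interlace}) then show that,
among all these islands, $\omega_m$ drives only $M_m\leftrightarrow M_{m+1}$ and
$\lambda_m$ drives only $M_m\leftrightarrow M_m'$. They also show that
$\Omega=1+S_{k-1}$ occurs in $M_{k+1}$ only at $y=2$.

In the rod $\{1,\dots,k+1\}$, the values $S_{y-1}+S_{k+1-y}$ are strictly
concave in $y$. Thus $\Omega$ occurs there only at $y=2$ and $y=k$. A flat pulse
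at $\Omega$ with angle $\pi/(2\sqrt2)$ converts every such rod completely into a
superposition of $M_{k+1}$ and its mirror image. Pulses of angle $\pi/2$ at
$\omega_{k+1},\dots,\omega_{m_0-1}$ then convert each $M_{k+1}$ into $M_{m_0}$.
None of these pulses enlarges the hull of any debris. The reason is that,
outside the hull of a set of span at most $k$, $u_A(y)$ is either $S_k$ or at
most $S_{k-1}$.

Sets of span at most $k$ have only finitely many flip energies above $1$. We
choose $m_0$ so that $\omega_m$ and $\lambda_m$ avoid them for all $m\ge m_0$.
The debris is then frozen for the rest of BS1. The states $M_m$ and $M_m'$ with
$m_0\le m\le m_1$ form a \emph{register}. The binary digits of $m-m_0$ are its
\emph{label} qubits, and site $0$ is its \emph{data} qubit. We choose $m_1$ to
provide the fixed number of labels needed below. Every configuration remains
dilute once $R>4(m_1+1)$.

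We now index the registers by $i$, and let $J_{ij}$ be the coupling between
their data ions. Two operations are available.

(O1) Any fixed unitary can be applied, up to a phase, to all registers at once
in time $N^{o(1)}$. Indeed, the transitions $\omega_m$ and $\lambda_m$ connect
all basis states, and each can be driven alone with any angle and phase.

(O2) Let $p$ and $p'$ be two labels that are never both $1$ in one register, and
let all data qubits be $0$. Then
\begin{equation}
\exp\Big(-it\sum_{i\ne j}J_{ij}p_ip_j'\Big)
\label{O2}
\end{equation}
takes time $|t|+N^{o(1)}$. To see this, we use an echo as in
Ref.~\cite{Eldredge}. Evolve under $H_0$ four times, with the data temporarily
flipped in neither set of registers, in the first, in the second, and in both.
Use the times $t,-t,-t,t$. Since $H_0$ is quadratic in the occupations, only the
cross terms in Eq.~(\ref{O2}) survive.

The second part of BS1 joins the registers into clusters. Fix an integer
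$\ell_*>4\alpha/\epsilon$ and put $\mu=N^{1/\ell_*}$. At level
$\ell=0,\dots,\ell_*$, with $L=\mu^\ell$, we maintain the following structure.
Some registers are flagged as \emph{roots}, and their positions $x_a$ are at
least $4L$ apart. Each root belongs to a cluster of $s_a$ registers that lie
within distance $L$ of it, with $\sigma L\le s_a\le3L$ for a constant
$\sigma>0$. A \emph{fan-out}, of duration $T_\ell$, adds a chosen label of each
root, modulo 2, to another chosen label of every register in its cluster. At
level 0 each register is its own cluster, and the fan-out is an instance of
(O1).

Each level uses a fixed number of new labels, as flags or as scratch bits.
Scratch bits are returned to $0$ after use. A flag, once set, serves only as a
control, and the positions of the islands never change. We may therefore treat
flags and positions as classical random variables with the Born probabilities,
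although nothing is measured.

The coupling $V_{ab}=\sum_{i\in a,j\in b}J_{ij}$ between two clusters obeys
\begin{equation}
\frac{c_1L^2}{|x_a-x_b|^\alpha}\le V_{ab}\le\frac{c_2L^2}{|x_a-x_b|^\alpha},
\label{V}
\end{equation}
with $c_1=\sigma^2(2/3)^\alpha$ and $c_2=9\cdot2^\alpha$. Let $\chi$ and $\psi$
be Boolean functions of the labels of a root that are never both $1$. We compute
them, fan them out, apply (O2), and undo the first two steps. This realizes
\begin{equation}
\exp\Big(-it\sum_{a\ne b}V_{ab}\chi_a\psi_b\Big)
\label{O3}
\end{equation}
in time $|t|+O(T_\ell)+N^{o(1)}$.

To pass to the next scale $L'=\mu L$, define
\begin{equation}
\gamma=\frac{2c_2L^2}{(L'/2)^\alpha},\qquad w=\frac{c_1L^2}{2(\Lambda L')^\alpha}.
\end{equation}
The constant $\Lambda\ge4$ is chosen so that roots spaced by at least
$\Lambda L'$, all at distance at least $\Lambda L'/2$ from $a$, contribute at
most $\gamma/4$ to $\sum_bV_{ab}$. This is possible because $\alpha>1$. The sum
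over all roots is $O(L^{2-\alpha})=O(\mu^\alpha\gamma)$. We proceed in four
steps, with constants $p_0$, $\Gamma$ and $\sigma'$ that are fixed afterwards.

(1) Each root rotates a new flag, and thereby becomes a \emph{candidate}
independently with probability $p_0/\mu$.

(2) Each candidate tests $W_a=\sum_{b\ne a}V_{ab}$, where the sum runs over
candidates. It must sense the others while being sensed by them, so
Eq.~(\ref{O3}) does not apply directly. We give it a coin qubit in $|0\rangle$,
and write $P_a^{e}$ for the projector of the coin on the direction
$e\in\{\pm x,\pm y\}$. Let $n_a$ refer to the flag being set. After a rotation
of the coins, Eq.~(\ref{O3}) gives the evolution under
$D_e=\sum_{a\ne b}V_{ab}n_aP_a^eP_b^{-e}$. In terms of the Pauli operators of
the coins,
\begin{equation}
\sum_eD_e=\sum_{a\ne b}V_{ab}n_a\Big(1-\frac{X_aX_b+Y_aY_b}2\Big).
\end{equation}
When all coins are $|0\rangle$, this operator leaves them so and equals
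$\sum_aW_an_a$. The $D_e$ are two-body operators, so Eq.~(\ref{norm}) lets us
apply Eq.~(\ref{steps}) with $g=O(L^{2-\alpha})$. A threshold test then flags a
candidate as a \emph{leader}, with certainty if $W_a\le w$ and never if
$W_a\ge2w$. By Eq.~(\ref{V}), leaders are more than $\Lambda L'$ apart.

(3) Each root that is not a leader tests $g_a=\sum_bV_{ab}$, summed over
leaders, using Eq.~(\ref{O3}). It is flagged as a \emph{follower} with certainty
if $2\gamma\le g_a\le\Gamma\gamma$, and never unless
$\gamma<g_a<2\Gamma\gamma$. If no leader is within $L'/2$, then
$g_a\le\gamma/2+\gamma/4$. Every follower therefore has a unique leader $b$
within $L'/2$. All other leaders contribute at most $\gamma/4$, so
$V_{ab}>3\gamma/4$. The new cluster of $b$ is the union of the old clusters of
$b$ and of its followers. It lies within distance $L'$ of $b$.

The new fan-out follows from this separation of couplings. If the leaders hold
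bits $\beta_b$, a follower feels the field $\sum_bV_{ab}\beta_b$. This is at
most $\gamma/4$ if its own leader holds $0$, and lies in
$[3\gamma/4,2\Gamma\gamma]$ if its own leader holds $1$. A threshold test with
$D=2\Gamma$ thus copies the leader's bit into a scratch bit of each follower.
The leader copies its own bit by (O1). We apply the old fan-out to these scratch
bits and then invert the copying, which also cancels its phases. Since $D$ is a
constant,
\begin{equation}
T_{\ell+1}\le N^{o(1)}(T_\ell+1/\gamma).
\label{rec}
\end{equation}

(4) Each leader tests the size $s_b$ of its new cluster. The generator
$\sum_bs_bn_b$ is obtained by fanning out $n_b$, applying a phase to every copy,
and undoing the fan-out. The leader is flagged as a root of level $\ell+1$ with
certainty if $s_b\ge2\sigma'L'$, and never if $s_b\le\sigma'L'$. The other
leaders send $0$ in all later fan-outs.

The required structure now holds at level $\ell+1$ for every value of the flags.
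We must still show that enough roots survive. Suppose that level $\ell$ has at
least $\rho N/L$ roots, for a constant $\rho>0$. Define $\nu\le1/2$ by
$c_1L^2(\nu L')^{-\alpha}=2\gamma$. Cover the chain by at most $2N/(\nu L')$
intervals of length $\nu L'$, and call an interval rich if it holds at least
$\rho\nu\mu/4$ roots. The remaining intervals hold at most $\rho N/2L$ roots, so
the rich ones hold at least as many.

Let a root $b$ in a rich interval become a leader. For large $N$, at least
$\rho\nu\mu/8$ roots of that interval are farther than $\rho\nu L'/8$ from $b$.
By Eq.~(\ref{V}), they have $2\gamma\le g_a\le\Gamma\gamma$ for a sufficiently
large constant $\Gamma$. They all follow $b$, so $b$ passes step (4) if we take
$\sigma'=\sigma\rho\nu/16$.

Next, condition on $b$ being a candidate. Another candidate lies within $L'$ of
it with probability at most $p_0/2$. The more distant candidates contribute
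$O(p_0w)$ to the mean of $W_b$. For a small constant $p_0$, Markov's inequality
gives $W_b\le w$ with probability at least $1/2$. The mean number of new roots
is therefore at least
\begin{equation}
\frac{\rho N}{2L}\,\frac{p_0}{2\mu}=\frac{\rho p_0N}{4L'} .
\end{equation}
Their number never exceeds $2N/L'$. With probability at least $\rho p_0/16$, it
is thus at least $\rho'N/L'$, where $\rho'=\rho p_0/8$. Equation
(\ref{density}) starts this induction in the same way. After $\ell_*$ levels we
have $L=N$. With probability bounded below by a constant, there is then one
root, and its cluster contains at least $\sigma N$ registers.

BS1 ends by rotating a new label of this root to
$(|0\rangle+|1\rangle)/\sqrt2$ and fanning it out. Changing a label from $0$ to
$1$ lengthens a register by at least one excited ion. For given flags and
positions in the successful event, $\hat n$ therefore takes two equally likely
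values that differ by at least $\sigma N$. The variance is at least the mean
conditional variance, so
\begin{equation}
\mathrm{Var}(\hat n)\ge c'N^2
\label{var}
\end{equation}
for a constant $c'>0$.

For the duration, note that $1/\gamma$ and $1/w$ are
$O(\mu^\alpha L^{\alpha-2})=O(\mu^\alpha N^z)$. As the number of levels is
fixed, Eq.~(\ref{rec}) gives $T_\ell\le\mu^\alpha N^{z+o(1)}$. The slowest step
is (2). Its threshold test uses $\mu^\alpha N^{o(1)}$ evolutions, and by
Eq.~(\ref{steps}) each of them uses $\mu^{2\alpha}N^{o(1)}$ operations
(\ref{O3}). The total time is
\begin{equation}
\mu^{4\alpha}N^{z+o(1)}\le N^{z+\epsilon}.
\end{equation}

To extract the phase we apply BS2, which is a Loschmidt-echo
readout~\cite{Macri}. If $|\Psi\rangle$ is the output of BS1, then
\begin{equation}
P(\phi)=|\langle\Psi|e^{-i\phi\hat n}|\Psi\rangle|^2=\mathbb E\cos(\phi d),
\label{P}
\end{equation}
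where $d$ is the difference of two independent samples of $\hat n$ in
$|\Psi\rangle$. For $\alpha\ge3$, Eq.~(\ref{U}) gives the final state
\begin{equation}
\cos(N\phi/2)|0\cdots0\rangle-i\sin(N\phi/2)|1\cdots1\rangle
\label{out}
\end{equation}
up to a phase, and hence $\Delta\phi=1/N$. An error $N^{-\kappa}$ in
$|\Psi\rangle$ changes $P$ and $N^{-1}\partial_\phi P$ by $O(N^{-\kappa})$. This
proves (I).

For $1<\alpha<3$ and $1/2N\le\phi\le1/N$, we have $|\phi d|\le1$ and therefore
\begin{equation}
-\partial_\phi P=\mathbb E[d\sin(\phi d)]\ge2\sin(1)\,\phi\,\mathrm{Var}(\hat n).
\end{equation}
Since $\sqrt{P(1-P)}\le1/2$, it follows that
$\Delta\phi\le N/\mathrm{Var}(\hat n)$. Equation (\ref{var}), which survives the
small pulse errors, proves (II).

The exponents are optimal. The quantum Cram\'er-Rao bound~\cite{Braunstein}
shows that $\Delta\phi=O(1/N)$ requires $\mathrm{Var}(\hat n)$ of order $N^2$.
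Consider any time-dependent two-body interactions of norm at most
$|i-j|^{-\alpha}$, with arbitrary local fields, acting on a product state. For
$\alpha>2$, reaching such a variance takes a time at least $N^{z-\delta}$ for
every $\delta>0$ and large $N$. For $1<\alpha\le2$ it takes a time at least of
order $\log N$~\cite{TranLR,Quispe}.

Experimentally, the controls in Eq.~(\ref{H}) correspond to global carrier
pulses and spin-dependent forces with a tunable range~\cite{Monroe}, and
reversal of the Ising interaction has been demonstrated with
ions~\cite{Garttner}. Scheme (I) has two convenient features. First, by
Eq.~(\ref{out}), the detector only has to tell an entirely bright chain from an
entirely dark one. Second, only the integer nearest to $h_i$ enters the
construction. The same pulses therefore work for any static couplings, even
unknown ones, that satisfy $|J_{ij}|=O(|i-j|^{-3})$ and
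$\sum_j|J_{ij}-\delta_{|i-j|,1}|\le0.45$ for all $i$.

Our results concern the scaling with $N$. They assume exact pulses and no
decoherence, and scheme (II) also assumes a uniform chain. The constants in
scheme (II), including $C$, are very large and grow as $\epsilon$ decreases. At
present array sizes, the schemes of Refs.~\cite{HFL,Koyluoglu,Zhang} should be
expected to perform better.

In conclusion, global operations on an Ising chain achieve Heisenberg scaling
with the same time exponent as individual addressing, for every $\alpha>1$. For
the $1/r^3$ interferometer of Ref.~\cite{HFL}, the full NOON state is produced
in almost linear time. For $1<\alpha<3$ the time is sublinear, and for
$\alpha\le2$ it is below any fixed power of $N$. Whether global pulses can also
produce the full NOON state in time $N^{z+\epsilon}$ for $1<\alpha<3$ remains
open.

\end{document}
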